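\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{Rare decays of the $B_s$ meson into four charged leptons
without vector meson dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give gauge-invariant predictions for $\bar B_s\to\mu^+\mu^-e^+e^-$ and for
the four-muon and four-electron modes. A sum rule splits the rate into a contour
term, fixed by the form factors at spacelike and complex photon virtualities, and
a positive spectral term. The $\phi(1020)$ part of the spectral term, about 90\%
of the rate, follows from measured branching ratios. We bound the rest of it by
unitarity. With $\pm100$~MeV charmonium vetoes we find
$\Br(\bar B_s\to\mu^+\mu^-e^+e^-)=(5.3\pm0.6)\times10^{-10}$, and
$(5.3\pm1.9)\times10^{-11}$ if the $\phi$ is also vetoed. These values are eleven
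and five times smaller than the existing prediction, whose amplitude we show to
violate the electromagnetic Ward identity. For the non-resonant four-muon mode we
obtain $(1.2\pm0.5)\times10^{-11}$ without the exchange interference, eight times
below the value used in current searches.
\end{abstract}

\section{Introduction}

Flavour-changing neutral currents arise in the Standard Model (SM) only through
loops, which makes them sensitive to new particles. The decays of the $B_s$ meson
into four charged leptons belong to this class, and the experimental limits on
them are improving. At 95\% confidence level LHCb finds
$\Br(B_s\to\mu^+\mu^-\mu^+\mu^-)<8.6\times10^{-10}$~\cite{LHCb4mu} and CMS finds
$5.7\times10^{-10}$~\cite{CMS}. The SM reference value, still quoted in
2026~\cite{LHCb26}, is the estimate $(0.9$--$1.0)\times10^{-10}$ of
Ref.~\cite{DN18}.

Dincer and Sehgal~\cite{DS} studied these decays without the light resonances.
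The most complete calculation known to us is that of Danilina and
Nikitin~\cite{DN}, who used vector meson dominance (VMD). They obtained
$\Br(\bar B_s\to\mu^+\mu^-e^+e^-)=(61\pm12)\times10^{-10}$ with the $\phi(1020)$
and $(2.8\pm0.5)\times10^{-10}$ without it. QCD factorization and dispersion
relations have been applied to $B_s\to\gamma\ell^+\ell^-$~\cite{KMN,BBW} and to
four-lepton decays of the charged $B$ meson~\cite{BBRV,IM,KZKD,BBNO}. In the
resonance region all these works need a model of the timelike form factors.

The difficulty is that the rate contains the square of a hadronic correlator, for
which global quark--hadron duality fails. Beneke, Buchalla, Neubert and
Sachrajda~\cite{BBNS} explained this for charmonia in $B\to X_s\ell^+\ell^-$.
Their observation and the contour method of hadronic $\tau$ decays~\cite{BNP} are
our starting points.

In this paper we isolate the part of the four-lepton rate that violates duality.
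We show that it is positive, determine most of it from data, and bound the rest.
To our knowledge the sum rule (\ref{sumrule}) and the bound (\ref{bound}) have
not been given before for four-lepton decays. They hold to all orders in QCD
under the assumptions of Sec.~\ref{s2}. The remaining small terms are evaluated
at leading power in the heavy-quark expansion, and their errors are estimates.

\section{Effective Hamiltonian}
\label{s2}

We describe the transition $b\to s\ell^+\ell^-$ by
\begin{align}
{\cal H}=-\frac{G_F\alpha}{2\sqrt2\,\pi}V_{tb}V_{ts}^*\Big\{
&\Big[C_9\,\bar s\gamma_\mu(1-\gamma_5)b
-\frac{2m_bC_7}{q^2}\,\bar s\,i\sigma_{\mu\nu}q^\nu(1+\gamma_5)b\Big]
\bar\ell\gamma^\mu\ell\nonumber\\
&+C_{10}\,\bar s\gamma_\mu(1-\gamma_5)b\;\bar\ell\gamma^\mu\gamma_5\ell\Big\}.
\label{H}
\end{align}
Here $C_7$ and $C_9$ are effective coefficients, which include the quark loops.
The signs of all three coefficients are opposite to those in Ref.~\cite{DN}. We
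denote the $B_s$ mass by $M=5.367$~GeV and use
\[
C_9=4.3,\qquad C_{10}=-4.1,\qquad c_7\equiv 2m_bC_7/M=-0.52 .
\]
The other inputs are $\alpha=1/137.04$, $|V_{tb}V_{ts}^*|=0.041$,
$\tau_{B_s}=1.52$~ps, $f_{B_s}=0.230$~GeV, $m_\phi=1.0195$~GeV and
$\Gamma_\phi=4.25$~MeV.

We work at lowest order in $\alpha$ and make three standard assumptions.
\begin{enumerate}
\item The quark loops factorize as in Eq.~(\ref{H}). This is not needed for the
$\phi$ term, which we take from data.
\item Isospin and the Zweig rule hold. The hadronic states that convert into the
photon are then light isoscalars, starting with the $\phi$.
\item At fixed weak momentum transfer, the $B_s\to\gamma^*$ form factors are real
analytic functions of the photon virtuality with only a right-hand cut. This is
the dispersive representation used in Refs.~\cite{IM,KZKD}.
\end{enumerate}

\section{Contributions to the $\bar B_s\to\mu^+\mu^-e^+e^-$ amplitude}
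\label{s3}

Let $q$ and $k$ be the momenta of the muon and electron pairs, and put
\[
s=q^2,\quad t=k^2,\quad x=s/M^2,\quad z=t/M^2,\quad \lambda=(1-x-z)^2-4xz .
\]
There are four contributions. In type A the muons come from the weak vertex and
the electrons from a photon emitted by the meson. In type B the pairs are
interchanged. The third is weak annihilation, which is power
suppressed~\cite{BB,BBW}. The fourth is bremsstrahlung from the leptons, which is
proportional to the lepton mass and separately gauge invariant.

For type A, let $T^{\mu\alpha}$ be the correlator of a weak quark current (index
$\mu$) and the electromagnetic current (index $\alpha$). The meson is neutral, so
$T^{\mu\alpha}k_\alpha=0$. The general solution without kinematic poles is
(compare Ref.~\cite{KMN})
\begin{align}
T^{\mu\alpha}={}&f_1\,(g^{\mu\alpha}\,q\!\cdot\!k-k^\mu q^\alpha)
+f_2\,(g^{\mu\alpha}t-k^\mu k^\alpha)\nonumber\\
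&+f_3\,q^\mu(q^\alpha t-k^\alpha\,q\!\cdot\!k)+if_4\,\varepsilon^{\mu\alpha qk}.
\label{T}
\end{align}
Both pairs have the same helicity $\kappa=0,\pm1$. With the polarization vectors
of Appendix~\ref{aA} the helicity amplitudes are, up to phases,
\begin{equation}
T_\pm=h_\parallel\pm\tfrac12M^2\sqrt\lambda\,h_\perp,\qquad
T_0=\sqrt{t/s}\;h_0,
\label{hel}
\end{equation}
where $h_\parallel=q\!\cdot\!k\,f_1+tf_2$, $h_\perp=f_4$ and
$h_0=sf_1+q\!\cdot\!k\,f_2$. Hence
\begin{equation}
\sum_\kappa|T_\kappa|^2=2|h_\parallel|^2+\tfrac12M^4\lambda\,|h_\perp|^2
+\frac ts\,|h_0|^2 .
\label{sumT}
\end{equation}

Let $j_\kappa,j^5_\kappa$ and $J_\kappa,J^5_\kappa$ be the helicity components of
the vector and axial currents of the muons and the electrons. We write the sum of
types A and B as
\begin{equation}
{\cal M}=\frac{\sqrt2\,G_F\alpha^2V_{tb}V_{ts}^*}{M}\sum_\kappa
\big[V_\kappa\,j_\kappa J_\kappa+A_\kappa\,j^5_\kappa J_\kappa
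+A'_\kappa\,j_\kappa J^5_\kappa\big].
\label{M}
\end{equation}
Integration over the angles (Appendix~\ref{aA}) gives
\begin{align}
\frac{d^2\Br}{dx\,dz}&=N\sqrt\lambda\,xz\sum_\kappa
\big[\rho_\mu\rho_e|V_\kappa|^2+\beta_\mu^3\rho_e|A_\kappa|^2
+\rho_\mu\beta_e^3|A'_\kappa|^2\big],\label{rate}\\
N&=\frac{\tau_{B_s}G_F^2\alpha^4|V_{tb}V_{ts}^*|^2M^5}{1152\,\pi^5}
=1.89\times10^{-11}.\nonumber
\end{align}
Here $\beta_\ell$ is the lepton velocity in the rest frame of its pair and
$\rho_\ell=\beta_\ell(3-\beta_\ell^2)/2$. The scalar component of the axial
current adds to type A a positive term proportional to
$m_\mu^2\,t\lambda\,|f_2+sf_3|^2$, and similarly for type B. It has the same form
as the terms of Eq.~(\ref{sumT}), so the arguments below cover it.

The amplitude printed in Ref.~\cite{DN} is not of the form (\ref{T}). In the
notation of that paper, the vanishing of $T_0$ at $t=0$ requires
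$z\,[b^{(AV)}-(1-x-z)\,c^{(AV)}]\to0$ as $z\to0$. When the functions of its
Appendix~B are inserted, the terms with $F_A$ cancel. The $\phi$ terms leave a
remainder proportional to
\begin{equation}
(1+r)A_1(s)-\frac{1-x}{1+r}\,A_2(s),\qquad r=m_\phi/M ,
\label{rem}
\end{equation}
where $A_i$ are the $B_s\to\phi$ form factors. At $s=0$ this equals
$2rA_0-r^2A_2/(1+r)\approx0.14$, since $A_0\approx0.4$ and
$A_2\approx0.3$~\cite{BSZ}.

Expression (\ref{rem}) is, up to a factor $1-x$, the numerator of the
longitudinal $B_s\to\phi$ amplitude continued to $t=0$. This numerator changes
little between $t=0$ and $t=m_\phi^2$. The longitudinal spectrum is then
proportional to $\rho_e\,t^{-2}\,|m_\phi^2-t-im_\phi\Gamma_\phi|^{-2}$. The ratio
of its integral near the $e^+e^-$ threshold to its integral over the $\phi$ peak
is
\begin{equation}
\frac{m_\phi\Gamma_\phi}{\pi}\int_{4m_e^2}^\infty\frac{\rho_e\,dt}{t^2}
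=\frac{m_\phi\Gamma_\phi}{5\pi m_e^2}\approx10^3 .
\end{equation}
The numbers of Ref.~\cite{DN} therefore cannot be converged integrals of the
printed amplitude, and a new calculation is needed. The analogous constraint for
the charged $B$ meson was stressed by Ivanov and Melikhov~\cite{IM}.

\section{Calculation of the branching ratios}
\label{s4}

We first veto the intervals $8$--$11$~GeV$^2$ and $12.5$--$15$~GeV$^2$ in $s$ and
$t$, as in the measurement of $B_s\to\phi\mu^+\mu^-$~\cite{LHCbphi}. At the end
of the section we convert to narrower charmonium vetoes. The $\phi$ window is
$(t_1,t_2)$ with $\sqrt{t_1}=0.95$~GeV and $\sqrt{t_2}=1.09$~GeV~\cite{LHCb4mu}.

\paragraph{The sum rule.}
By Eqs.~(\ref{sumT}) and (\ref{rate}), the squared type A amplitude gives at
fixed $s$ a sum of integrals $\int w\,|h|^2dt$ over
$4m_e^2<t<t_m=(M-\sqrt s)^2$. Each $h$ is a combination of form factors and
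Wilson coefficients. Each weight $w$ is $\rho_e\sqrt\lambda/t$ times a polynomial
in $t$. It is non-negative on the interval and analytic in the upper half-plane.

For real Wilson coefficients $h$ is real analytic, so $\im h$ is its absorptive
part. On the real axis $|h|^2=\re h^2+2(\im h)^2$. The function $wh^2$ is
analytic in the upper half-plane, and Cauchy's theorem gives
\begin{equation}
\int_{4m_e^2}^{t_m}w\,|h|^2\,dt=\re\!\int_\gamma w\,h^2\,dt
+2\int_{4m_e^2}^{t_m}w\,(\im h)^2\,dt .
\label{sumrule}
\end{equation}
Here $\gamma$ is any path from $4m_e^2$ to $t_m$ in the upper half-plane. We let
it pass above the origin, run along the negative axis to $-t_m$, and return on
the semicircle $|t|=t_m$. It meets the hadronic cut only at $t_m$, where $w$
vanishes. No expansion in lepton masses or in $1/M$ has been made.

For complex $C_9$ write $h=h'+ih''$ with $h'$ and $h''$ real analytic, and apply
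Eq.~(\ref{sumrule}) to each. There is one extra term, $2\,\im(h'h''^*)$. It is
proportional to $C_7\,\im C_9$ times the sine of the relative phase of the vector
and tensor form factors. It vanishes at leading power, where these form factors
are proportional.

Summing over helicities, integrating over $s$ and adding type B, we obtain
\begin{equation}
\Br=E+X+S_\phi+S_c .
\label{split}
\end{equation}
The term $E$ is the sum of the contour integrals, and $X$ is the interference of
types A and B. The terms $S_\phi$ and $S_c$ are the spectral integrals over the
$\phi$ window and above it. Both are non-negative.

\paragraph{The $\phi$ term.}
Near the resonance $h=R/(m_\phi^2-t-im_\phi\Gamma_\phi)$ plus a smooth function.
Then $2\int(\im h)^2dt=\pi R^2/(m_\phi\Gamma_\phi)$, which is the full area of
the Breit--Wigner peak. In the narrow-width limit, therefore,
\begin{equation}
S_\phi=B_\phi\,(B_\mu+B_e),\qquad B_\ell=\Br(B_s\to\phi\,\ell^+\ell^-),
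\label{Sphi}
\end{equation}
where $B_\phi=\Br(\phi\to\ell^+\ell^-)=(2.98\pm0.03)\times10^{-4}$~\cite{PDG}.
LHCb used the same kind of product to estimate a four-muon
background~\cite{LHCb4mu}.

The eight bins measured in Ref.~\cite{LHCbphi} add up to
$(53.3\pm3.1)\times10^{-8}$. Interpolating across the gap $0.98$--$1.1$~GeV$^2$
adds $0.5\times10^{-8}$. By lepton universality the same numbers hold for
electrons, apart from a mass effect of $0.1\times10^{-8}$ in the first bin.

Below $0.1$~GeV$^2$ the photon pole dominates:
\[
\frac{dB_\ell}{ds}=\frac{\alpha}{3\pi}\,\Br(B_s\to\phi\gamma)\,
\frac{\rho_\ell}{s}.
\]
With $\Br(B_s\to\phi\gamma)=(3.4\pm0.4)\times10^{-5}$~\cite{PDG} and
Eq.~(\ref{L}), this region gives $1.5\times10^{-8}$ for muons and
$29.5\times10^{-8}$ for electrons. In the first measured bin the same formula
gives $5.9\times10^{-8}$ of the observed $6.8\times10^{-8}$. The non-pole
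remainder below $0.1$~GeV$^2$ is thus of order $10^{-9}$ and negligible. We find
\begin{equation}
B_\mu=(55.3\pm3.1)\times10^{-8},\qquad B_e=(83.4\pm4.7)\times10^{-8}.
\end{equation}

We add to $S_\phi$ the double resonance,
$2B_\phi^2\,\Br(B_s\to\phi\phi)=0.3\times10^{-11}$. We treat the common errors of
$B_\mu$ and $B_e$ as fully correlated and allow 3\% for the line shape. The
result is $S_\phi=(41.6\pm2.5)\times10^{-11}$.

To veto the $\phi$, apply Eq.~(\ref{sumrule}) to the window and subtract. This
removes $S_\phi$ and adds $-\re\int_{t_1}^{t_2}wh^2dt$. The double pole
contributes $\eta S_\phi$ to this integral, with
\begin{equation}
\eta=\frac{m_\phi\Gamma_\phi}{\pi}
\left[\frac1{m_\phi^2-t_1}+\frac1{t_2-m_\phi^2}\right]=0.019 .
\end{equation}
We assign a 25\% error to $\eta$ because the $K\bar K$ threshold is close. The
less singular terms shift the logarithms $L_\ell$ defined below by an amount of
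order $(t_2-t_1)/m_\phi^2\approx0.3$, which lies inside their error.

\paragraph{The unitarity bound.}
Let $O$ be the weak quark current contracted with the muon current, and let
$\epsilon_\kappa$ be the photon polarization vectors. The absorptive part of the
type A amplitude is
\[
a_\kappa=\frac12\sum_n(2\pi)^4\delta^4(k-p_n)\,
\langle0|\epsilon^*_\kappa\!\cdot j_{\rm em}|n\rangle\langle n|O|\bar B_s\rangle .
\]
Regard the sum over hadronic states $n$ as a scalar product. By rotational
invariance, the three vectors with components
$\langle n|\epsilon_\kappa\cdot j_{\rm em}|0\rangle$ are orthogonal. Each has
squared norm $tR_0(t)/6\pi$, where $R_0$ is the light isoscalar part of the ratio
$\sigma(e^+e^-\to\text{hadrons})/\sigma(e^+e^-\to\mu^+\mu^-)$. Bessel's
inequality gives
\[
\sum_\kappa|a_\kappa|^2\le\frac{tR_0}{24\pi}\,W,\qquad
W=\sum_n(2\pi)^4\delta^4(k-p_n)\,|\langle n|O|\bar B_s\rangle|^2 .
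\]

The inclusive decay $\bar B_s\to\mu^+\mu^-+\text{hadrons}$ at hadronic mass
$\sqrt t$ has the integrand $W$. With the same measure for $k$ and the muons, the
spectral term has the integrand
\[
\frac{(4\pi\alpha)^2}{t^2}\cdot\frac{t\rho_e}{6\pi}\cdot
2\sum_\kappa|a_\kappa|^2\;\le\;\frac{2\alpha^2}{9}\,R_0\,W ,
\]
since $\rho_e\le1$. Adding type B, we obtain
\begin{equation}
0\le S_c\le\frac{2\alpha^2}{9}\sum_{\ell=e,\mu}\int_{t_2}dt\;R_0(t)\,
\frac{d\Br(\bar B_s\to\ell^+\ell^-+\text{hadrons})}{dt}.
\label{bound}
\end{equation}
As a check, consider an isolated resonance $V$. Both factors in the integrand are
Lorentzians, and the peak value of $R_0$ is $9\,\Br(V\to e^+e^-)/\alpha^2$. The
right-hand side then reproduces Eq.~(\ref{Sphi}), so the constant $2/9$ cannot be
improved.

Above $1.09$~GeV we take $R_0\le1$. This is twice the parton value and covers the
isoscalar channels compiled in Ref.~\cite{KNT}. Up to power corrections the
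inclusive rates are those of $B\to X_s\ell^+\ell^-$. In the SM they are
$(6.9\pm1.0)\times10^{-6}$ for electrons and $(4.15\pm0.70)\times10^{-6}$ for
muons~\cite{ALGH}. Taking the upper ends and subtracting $B_e+B_\mu$ gives
\begin{equation}
S_c<13.4\times10^{-11}.
\label{Scmax}
\end{equation}

\paragraph{The contour and interference terms.}
These terms contain no factor $1/\Gamma_\phi$, and we evaluate them at leading
power. Only $\kappa=-1$ survives, and one form factor $F=(F_V+F_A)/2$, normalized
as in Ref.~\cite{KMN}, describes all the currents. At tree
level~\cite{BBW,BBRV},
\begin{equation}
(1-x)F(s,t)\equiv F_0\,G(t)=\frac{f_{B_s}}{3}\int_0^\infty
\frac{d\omega\;\phi_+(\omega)}{\omega-t/[M(1-x)]-i0},\qquad G(0)=1 ,
\label{LP}
\end{equation}
where $\phi_+$ is the $B_s$ distribution amplitude. With $C(x)=C_9+c_7/x$ the
amplitudes in Eq.~(\ref{M}) are
\begin{gather}
V_-=F_0\left[C(x)\frac{G(t)}{z}+C(z)\frac{G(s)}{x}\right],\nonumber\\
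A_-=F_0C_{10}\frac{G(t)}{z},\qquad A'_-=F_0C_{10}\frac{G(s)}{x}.
\label{LPamp}
\end{gather}

At this order the photon virtuality is neglected in $\lambda$, and the semicircle
in $\gamma$ drops out. The function $G$ then enters only through two spacelike
integrals. We define scales $\Lambda_1$ and $\Lambda_2$ by
\begin{equation}
\int_\epsilon^\infty\frac{dQ^2}{Q^2}\,G(-Q^2)=\ln\frac{\Lambda_1^2}{\epsilon},
\qquad
\int_\epsilon^\infty\frac{dQ^2}{Q^2}\,G^2(-Q^2)=\ln\frac{\Lambda_2^2}{\epsilon}-1
\label{Lam}
\end{equation}
for $\epsilon\to0$. For a monopole both equal the pole mass. The scale of $G$
depends on $x$ but enters only logarithmically, so we use an average value.
Appendix~\ref{aB} gives
\begin{align}
E&=NF_0^2\,(K_\mu L_e+K_eL_\mu), &
L_\ell&=\ln\frac{\Lambda_2^2}{m_\ell^2}-\frac83,\label{E}\\
X&=2NF_0^2c_7^2\,(L'_eL'_\mu+\pi^2), &
L'_\ell&=\ln\frac{\Lambda_1^2}{m_\ell^2}-\frac53,\label{X}
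\end{align}
with $K_\mu=3.91$ and $K_e=6.79$.

To fix $F_0$ we follow Braun and Khodjamirian~\cite{BK} and replace the spectrum
of Eq.~(\ref{LP}) below $t_0=1.7$~GeV$^2$ by the $\phi$ pole. We take
$\phi_+=\omega e^{-\omega/\lambda_B}/\lambda_B^2$ with $\lambda_B=0.45$~GeV, the
tensor form factor $T_1(0)=0.30$~\cite{BSZ}, and $f_\phi^{\rm em}=0.076$~GeV from
the leptonic width. With $u=t_0/(M\lambda_B)=0.70$,
\[
F_0=\frac{2T_1(0)f_\phi^{\rm em}}{m_\phi}+\frac{f_{B_s}}{3\lambda_B}\,e^{-u}
=0.045+0.084 .
\]
Quark-model and lattice results for a real photon correspond to
$(1-x)F\approx0.1$~\cite{KMN,lat}. We adopt $F_0=0.120\pm0.025$.

The $\phi$ pole alone would give $\Lambda_{1,2}^2\approx1$~GeV$^2$. A monopole
with the large-$Q^2$ limit of Eq.~(\ref{LP}) would give
$f_{B_s}M/(3F_0)=3.4$~GeV$^2$ at $x=0$. We use $2$~GeV$^2$ and vary it by a
factor of two. Then $L_e=13.18$, $L_\mu=2.52$, $L'_\ell=L_\ell+1$, and
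\begin{equation}
E+X=NF_0^2\,(68.6+32.3)=(2.75\pm1.5)\times10^{-11}.
\end{equation}
The error combines 42\% from $F_0$, 14\% from $\Lambda_{1,2}$, and an assigned
30\% for omitted terms. These include weak annihilation, the other helicities,
the finite value of $t_m$, and the $s$ dependence of $C_9$.

The normalization can be checked against the data. The $\phi$ pole in
Eq.~(\ref{LPamp}) gives a transverse peak of
$N(K_e+K_\mu)(0.045)^2\,\pi m_\phi/\Gamma_\phi=3.1\times10^{-10}$. This is
compatible with $S_\phi$, which also contains the longitudinal helicity.

\paragraph{Estimates of the remaining terms.}
The bound (\ref{Scmax}) is generous, because only $1^{--}$ states can convert
into a photon. For a central value of $S_c$ we use local duality, which is an
estimate and not a bound. The spectral density of Eq.~(\ref{LP}) above $t_0$,
taken at $x=0$, gives
\[
N(K_e+K_\mu)\,\frac{\pi^2f_{B_s}^2}{18\lambda_B^2}\,(1+2u)\,e^{-2u}
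=1.7\times10^{-11}.
\]
Both the phase space and the growth of $u$ with $x$ reduce this number. We take
half of it, with a 100\% error.

Bremsstrahlung is mostly $B_s\to\mu^+\mu^-$ with a soft electron pair. A soft
photon with energy $\xi M/2$ is emitted with probability
$(2\alpha/\pi)[\ln(M^2/m_\mu^2)-1]\,d\xi/\xi$. It converts with probability
$(\alpha/3\pi)[\ln(\xi^2Mm_\mu/m_e^2)-5/3]$, where $\xi^2Mm_\mu$ is its squared
transverse momentum averaged logarithmically over angles. To leading logarithmic
accuracy the integral over $\xi$ is
\[
\frac{\alpha^2}{6\pi^2}\Big(\ln\frac{M^2}{m_\mu^2}-1\Big)
\Big(\ln\frac{Mm_\mu}{m_e^2}-\frac53\Big)^2=1.0\times10^{-3}.
\]
Multiplying by $\Br(B_s\to\mu^+\mu^-)\approx3.7\times10^{-9}$ gives
$0.4\times10^{-11}$. We neglect the helicity-suppressed interference of
bremsstrahlung with the other terms.

\paragraph{Identical leptons.}
Let ${\cal M}_d$ and ${\cal M}_x$ be the direct and exchange amplitudes. The rate
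is proportional to $\frac14\int|{\cal M}_d-{\cal M}_x|^2$. Its direct part is
$D=\frac12\int|{\cal M}_d|^2$, with the vetoes applied to the direct pairs. This
is half of Eq.~(\ref{split}) with equal lepton masses.

We have not calculated the exchange interference. Since
$|{\cal M}_d-{\cal M}_x|^2\le2|{\cal M}_d|^2+2|{\cal M}_x|^2$, the rate with
vetoes on all four opposite-sign pairs is at most $2D$. In the charged $B$ decay
the interference is about 1\%~\cite{BBNO}.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\hline
 & $\mu^+\mu^-e^+e^-$ & $4\mu$ (direct) & $4e$ (direct)\\
\hline
$S_\phi$ (data) & $41.6\pm2.5$ & $16.6\pm1.1$ & $25.0\pm1.6$\\
$E+X$ (leading power) & $2.75\pm1.5$ & $0.43\pm0.25$ & $4.0\pm2.1$\\
$S_c$ (estimate) & $0.85\pm0.85$ & $0.31\pm0.31$ & $0.54\pm0.54$\\
Bremsstrahlung (estimate) & $0.4\pm0.2$ & negligible & negligible\\
\hline
Total & $45.6\pm3.0$ & $17.3\pm1.2$ & $29.5\pm2.7$\\
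$\phi$ vetoed ($S_\phi\to\eta S_\phi$) & $4.8\pm1.7$ & $1.1\pm0.4$ & $5.0\pm2.2$\\
\hline
Unitarity bound on $S_c$ & $13.4$ & $5.1$ & $8.4$\\
\hline
\end{tabular}
\caption{Branching ratios in units of $10^{-11}$, with the intervals
$8$--$11$ and $12.5$--$15$~GeV$^2$ vetoed. Errors are added in quadrature.}
\label{tab}
\end{table}

\paragraph{Results.}
Table~\ref{tab} collects the contributions. To compare with Ref.~\cite{DN} we
narrow the charmonium vetoes to $\pm100$~MeV.\footnote{This is the veto of
Ref.~\cite{LHCb4mu}, which Ref.~\cite{DN} cites. The condition printed in
Ref.~\cite{DN}, $|s-m_\psi^2|^{1/2}<100$~MeV, would retain 1.8\% of the $J/\psi$
peak and 7\% of the $\psi(2S)$ peak. Our total would then be about
$14\times10^{-10}$, still four times smaller than theirs.}
This restores $2.8$~GeV$^2$ of the spectrum. The neighbouring measured bins give
$1.2\times10^{-7}$ for the corresponding addition to each $B_\ell$. The squared
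Breit--Wigner tails of the two charmonia are ten times smaller. Allowing any
phase between the two, $S_\phi$ grows by $(0.7\pm0.5)\times10^{-10}$. Each
$K_\ell$ grows by $0.6$, and the $\phi$-vetoed rates by 10--15\%. We obtain
\begin{align}
\Br(\bar B_s\to\mu^+\mu^-e^+e^-)&=(5.3\pm0.6)\times10^{-10},\label{r1}\\
\Br(\bar B_s\to\mu^+\mu^-e^+e^-)_{\phi\ \rm vetoed}
&=(5.3\pm1.9)\times10^{-11},\label{r2}\\
\Br(\bar B_s\to\mu^+\mu^-\mu^+\mu^-)_{\phi\ \rm vetoed,\ direct}
&=(1.2\pm0.5)\times10^{-11}.\label{r3}
\end{align}

The disagreement with Ref.~\cite{DN} does not depend on the duality estimate. If
$S_c$ saturates the bound (\ref{Scmax}) and every other term is raised by its
error, Eqs.~(\ref{r1}) and (\ref{r2}) become $7.5\times10^{-10}$ and
$2.0\times10^{-10}$. The measured $B_s\to\phi\mu^+\mu^-$ rate lies below SM
form-factor predictions, by a factor of up to $1.9$ in the interval
$1.1$--$6$~GeV$^2$~\cite{LHCbphi}. This too is far from explaining a factor of
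eleven.

\section{Differential distributions}

About 90\% of the $\mu^+\mu^-e^+e^-$ events have one pair in the $\phi$ window.
The peaks in the two mass spectra differ, because the $\phi\to\mu^+\mu^-$ peak
includes very light electron pairs. For the vetoes of Table~\ref{tab} their
yields are in the ratio
\begin{equation}
\frac{\text{yield}(\phi\to\mu^+\mu^-)}{\text{yield}(\phi\to e^+e^-)}
\simeq\frac{B_e}{B_\mu}=1.5\pm0.1 .
\end{equation}

Let $y=\cos\theta_{12}$ and $y'=\cos\theta_{34}$, with the angles of
Appendix~\ref{aA}. Away from the lepton thresholds the distribution at fixed $s$
and $t$ is proportional to
\begin{align}
&\tfrac14(n_++n_-)(1+y^2)(1+y'^2)+n_0(1-y^2)(1-y'^2)\nonumber\\
&\qquad+P\,y(1+y'^2)+P'\,y'(1+y^2)+2U\,yy' .
\label{ang}
\end{align}
Here $n_\kappa=|V_\kappa|^2+|A_\kappa|^2+|A'_\kappa|^2$ and
\[
P=\sum_{\kappa=\pm1}\kappa\,\re V_\kappa A_\kappa^*,\quad
P'=\sum_{\kappa=\pm1}\kappa\,\re V_\kappa A_\kappa'^*,\quad
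U=\sum_{\kappa=\pm1}\re A_\kappa A_\kappa'^* .
\]
By Eq.~(\ref{hel}), light electron pairs are transverse and follow $1+y'^2$. The
spurious term (\ref{rem}) would give $1-y'^2$ instead.

With $n=n_++n_-+n_0$, the forward--backward asymmetries are
\begin{equation}
\langle{\rm sgn}\,y\rangle=\frac{3P}{2n},\qquad
\langle{\rm sgn}\,y'\rangle=\frac{3P'}{2n},\qquad
\langle{\rm sgn}\,yy'\rangle=\frac{9U}{8n}.
\end{equation}
CP conjugation reverses $\kappa$ and maps each chiral lepton current to itself.
It therefore changes the signs of $P$ and $P'$ and leaves $U$ unchanged. If CP
violation is neglected, the two single asymmetries vanish in an untagged sample,
as in $B_s\to\phi\mu^+\mu^-$~\cite{DV}. The double asymmetry survives. At leading
power
\begin{equation}
xz\,U=F_0^2\,C_{10}^2\;\re\big[G(t)\,G^*(s)\big],
\end{equation}
so it probes the phase of the timelike form factor without flavour tagging.

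\section{Conclusion}

\begin{itemize}
\item The sum rule (\ref{sumrule}) and the bound (\ref{bound}) constrain the
four-lepton rates without a model of the timelike form factors. Their inputs are
form factors away from the cut, measured rates and the inclusive SM rate.
\item We find $\Br(\bar B_s\to\mu^+\mu^-e^+e^-)=(5.3\pm0.6)\times10^{-10}$, in
place of $(61\pm12)\times10^{-10}$. About 90\% of this value comes from data.
\item With the $\phi$ vetoed we find $(5.3\pm1.9)\times10^{-11}$, in place of
$(2.8\pm0.5)\times10^{-10}$. This value relies on the leading-power approximation
and on an estimate of $S_c$. Unitarity limits it to about $2\times10^{-10}$
without that estimate.
\item The direct non-resonant four-muon rate is $(1.2\pm0.5)\times10^{-11}$, and
the exchange interference can at most double it. Current searches are thus
further from the SM level than the usual value $10^{-10}$ suggests.
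\end{itemize}

\appendix
\section{Kinematics and angular integrals}
\label{aA}

The four-body phase space factorizes as
\[
d\Phi_4=\frac{ds}{2\pi}\,\frac{dt}{2\pi}\,\frac{\sqrt\lambda}{8\pi}\,
d\Phi_2(q)\,d\Phi_2(k).
\]
The transverse polarization vectors are orthogonal to both $q$ and $k$. The
longitudinal ones can be chosen so that
\[
\epsilon_0(q)\cdot\epsilon_0(k)=\frac{q\cdot k}{\sqrt{st}},\qquad
\epsilon_0(q)\cdot k=\frac{M^2\sqrt\lambda}{2\sqrt s},\qquad
\epsilon_0(k)\cdot q=\frac{M^2\sqrt\lambda}{2\sqrt t}.
\]
Together with $M^4\lambda=4[(q\cdot k)^2-st]$, these give Eq.~(\ref{hel}).

The integrals over a lepton pair are
\[
\int d\Phi_2\sum_{\rm spins}j_\kappa j_{\kappa'}^*
=\delta_{\kappa\kappa'}\frac{s\rho_\mu}{6\pi},\qquad
\int d\Phi_2\sum_{\rm spins}j^5_\kappa j_{\kappa'}^{5*}
=\delta_{\kappa\kappa'}\frac{s\beta_\mu^3}{6\pi},
\]
and the mixed vector--axial integral vanishes. Inserting them into
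$\tau_{B_s}\int|{\cal M}|^2d\Phi_4/2M$ gives Eq.~(\ref{rate}).

As in Ref.~\cite{DN}, $\theta_{12}$ is the angle between the $\mu^+$ and the
meson in the dimuon rest frame, and $\theta_{34}$ is the same angle for the
$e^+$. For massless pairs of chiralities $\sigma,\sigma'=\pm1$ the amplitude is
proportional to
\[
\sum_\kappa(V_\kappa+\sigma A_\kappa+\sigma'A'_\kappa)\,
d^1_{\kappa\sigma}(\theta_{12})\,d^1_{\kappa\sigma'}(\theta_{34})\,
e^{i\kappa\varphi},
\]
where $\varphi$ is the angle between the decay planes. The Wigner functions obey
$(d^1_{\pm1,\sigma})^2=(1\pm\sigma y)^2/4$ and $(d^1_{0\sigma})^2=(1-y^2)/2$.
Squaring, averaging over $\varphi$ and summing over $\sigma,\sigma'$ gives
Eq.~(\ref{ang}). Its integral over $y$ and $y'$ is $16n/9$.

\section{Dimensionless integrals}
\label{aB}

The substitution $t=4m^2/(1-\beta^2)$ gives
\begin{equation}
\int_{4m^2}^{t}\frac{\rho\,dt'}{t'}=\ln\frac{1+\beta}{1-\beta}-2\beta
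+\frac{\beta^3}{3},\qquad
\int_{4m^2}^\infty\frac{\rho\,dt}{t^2}=\frac1{5m^2}.
\label{L}
\end{equation}
The first integral tends to $\ln(t/m^2)-5/3$ for $t\gg m^2$. At $t=0.1$~GeV$^2$
it equals $0.568$ for muons and $11.19$ for electrons.

Choose $m_\ell^2\ll\epsilon\ll\Lambda_{1,2}^2$. The path $\gamma$ consists of the
segment $(4m_\ell^2,\epsilon)$, a half-circle from $\epsilon$ to $-\epsilon$, and
the negative axis. For the integrand $\rho_\ell\,G^p/t$ with $p=1,2$, these
pieces give $\ln(\epsilon/m_\ell^2)-5/3$, then $i\pi$, then the integrals
(\ref{Lam}). Up to terms of order $m_\ell^2/\Lambda_{1,2}^2$,
\begin{equation}
\re\!\int_\gamma\frac{dt}{t}\,\rho_\ell\,G^2=L_\ell,\qquad
\int_\gamma\frac{dt}{t}\,\rho_\ell\,G=L'_\ell+i\pi .
\label{GG}
\end{equation}

Now insert Eq.~(\ref{LPamp}) into Eq.~(\ref{rate}). At leading power the cross
term in $|V_-|^2$ gives
$2NF_0^2c_7^2\,\rho_\mu\rho_e\,\re[G(t)G^*(s)]/(xz)$. Its integral factorizes,
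and the second formula in Eq.~(\ref{GG}) yields Eq.~(\ref{X}).

In the squared type A term $\sqrt\lambda\to1-x$, and type B is symmetric. The
first formula in Eq.~(\ref{GG}) then yields Eq.~(\ref{E}) with
\[
K_\ell=\int dx\,\rho_\ell\,x(1-x)\big[C(x)^2+C_{10}^2\big]
=(C_9^2+C_{10}^2)\,I_2+2C_9c_7\,I_1+c_7^2\,I_0^\ell .
\]
The lepton mass matters only in $I_0^\ell$. The vetoes remove the intervals
$(0.278,0.382)$ and $(0.434,0.521)$ in $x$, so
\begin{align*}
I_2&=\int x(1-x)\,dx=\tfrac16-0.0445=0.1221,\\
I_1&=\int(1-x)\,dx=\tfrac12-0.115=0.385,\\
I_0^\ell&=\int\rho_\ell\,\frac{1-x}{x}\,dx=\ln\frac{M^2}{m_\ell^2}-\frac83-0.310 .
\end{align*}
Thus $I_0^\mu=4.88$ and $I_0^e=15.54$, which give $K_\mu=3.91$ and $K_e=6.79$.

\end{document}
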